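# A short proof that partially cleft extensions are partial crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Batista, Dokuchaev and Paques proved that a comodule algebra is partially cleft if and only if it is a crossed product by a symmetric twisted partial action. We give a short, self-contained proof for every Hopf algebra over every commutative ring. The harder implication is reduced to one identity and a cancellation argument. The proof also shows that two conditions in the definition of a partially cleft extension follow from the others.

## 1. Introduction

**Known results.** For global actions, the equivalence between cleft extensions and crossed products with invertible cocycle is due to Doi and Takeuchi [DT] and to Blattner and Montgomery [BM]; see [Mo, §7.2]. The partial version is the main result, Theorem 5.1, of Alves, Batista, Dokuchaev and Paques [ABDP].

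Later work identifies partial crossed products with certain weak crossed products [FGR], treats the dual notion [CY], and relates partial cleftness to Hopf algebroids when the Hopf algebra is cocommutative and the coinvariants are commutative [BMT]. There are parallel theorems, with other definitions of cleftness, for weak Hopf algebras [GGV] and Hopf algebroids [BB, HS]. I know of no proof of the full partial theorem other than the original one, so I compare with that proof.

**What is new.** Write $u,v$ for the cleaving maps, called $\gamma,\gamma'$ in [ABDP], and $\omega'$ for the partial inverse of the cocycle. The hard part of the theorem is to verify the cleftness axioms in a crossed product. In [ABDP] these are checked separately by expanding explicit formulas. We first prove the single identity

$$u(hk_1)\,v(k_2)=\omega'(h_1,k)\,u(h_2),\tag{$\star$}$$

and then deduce the difficult axioms from it. The product $v*u$ is never computed.

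| Step | In [ABDP] | Here |
|---|---|---|
| Preparation | A semigroup lemma and six identities, yielding a formula for $h\cdot\omega'$ (Lemma 4.1, Proposition 4.1) | Multiply the cocycle identity on both sides; one evaluation then gives $(\star)$ |
| Computing $u*v$ | Expansion with ten Sweedler components | Put $h=1$ in $(\star)$ |
| Axiom (vii) | Expansion with eight components | Multiply $(\star)$ by $u$ |
| Axiom (vi) and the second half of (iii) | A formula for $v*u$, then expansions with up to eleven components | One line each, by cancellation |
| The converse | Replaces $v$ by $v*u*v$ and rechecks the axioms (Lemma 5.1); uses all the axioms | No replacement; uses neither (vi) nor the second half of (iii) |

The formulas for the action, the cocycle, the cleaving maps and the isomorphism are the classical ones, as adapted in [ABDP]. Identity (3) below is a variant of the formula for $h\cdot\omega'$ given there. Computing with coalgebra maps inside a convolution algebra is a standard device; see [Sw, BMT]. No result from these papers is assumed.

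## 2. Notation and statement

Let $H$ be a Hopf algebra over a commutative ring, with counit $\varepsilon$, antipode $S$ and coproduct $h\mapsto h_1\otimes h_2$. We do not assume that $H$ is flat or that $S$ is bijective.

### Convolution notation

Put $C=H^{\otimes3}$. For an algebra $R$, we write convolution in $\operatorname{Hom}(C,R)$ as juxtaposition, and identify $r\in R$ with $c\mapsto\varepsilon(c)r$. The *variables* $x,y,z\in\operatorname{Hom}(C,H)$ are the three projections; for instance $x(h\otimes k\otimes l)=h\,\varepsilon(k)\varepsilon(l)$. A map in fewer variables is extended to $C$ by counits.

A *word* is a product of distinct variables, possibly the empty product $1$. Every word $p$ is a coalgebra map, with convolution inverse $p^{-1}=S\circ p$. For linear maps $\phi$ on $H$ and $\psi$ on $H\otimes H$, and words $p,q$ with no common variable, put

$$\phi_p(c)=\phi(p(c)),\qquad \psi_{p,q}(c)=\psi(p(c_1),q(c_2)).$$

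Given a linear map $h\otimes a\mapsto h\cdot a$ from $H\otimes A$ to $A$, and an $A$-valued map $g$ in the variables outside $p$, put $(p\cdot g)(c)=p(c_1)\cdot g(c_2)$. In this notation $(\star)$ reads $u_{xy}v_y=\omega'_{x,y}u_x$.

We use two rules without comment.

- In an identity, the variables may be replaced by words no two of which share a variable. This is composition with a coalgebra endomorphism of $C$.
- In (T2), (T3) and (R1) below, the elements of $A$ may be replaced by $A$-valued maps in the remaining variables. To see this, evaluate those variables and use linearity.

We never substitute $p^{-1}$ for a variable, since it need not be a coalgebra map. Evaluations involving $S$ will be written out.

Both definitions below impose the following condition on a linear map $e:H\to A$.

**(Z)** The map $h\otimes k\mapsto e(hk)$ is central in $\operatorname{Hom}(H\otimes H,A)$.

Putting $y=1$ in $e_{xy}\phi_x=\phi_xe_{xy}$ shows that $e$ is then central in $\operatorname{Hom}(H,A)$. By fixing the values of the other variables, we see that under (Z) *both $e_x$ and $e_{xy}$ commute with every $A$-valued map on $C$.*

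### The definitions

**Definition 1** ([ABDP, Definitions 2.1 and 4.1]). A *symmetric twisted partial action* of $H$ on a unital algebra $A$ consists of linear maps $\cdot:H\otimes A\to A$ and $\omega:H\otimes H\to A$ with the following properties. The map $e(h)=h\cdot1$ satisfies (Z), and there is a linear map $\omega':H\otimes H\to A$ such that, for all $a,b\in A$:

- **(T1)** $1\cdot a=a$ and $\omega_{x,1}=\omega_{1,x}=e_x$.
- **(T2)** $x\cdot(ab)=(x\cdot a)(x\cdot b)$.
- **(T3)** $(x\cdot(y\cdot a))\,\omega_{x,y}=\omega_{x,y}\,(xy\cdot a)$.
- **(T4)** $(x\cdot\omega_{y,z})\,\omega_{x,yz}=\omega_{x,y}\,\omega_{xy,z}$.
- **(T5)** $\omega_{x,y}\omega'_{x,y}=\omega'_{x,y}\omega_{x,y}=x\cdot e_y=e_xe_{xy}$.
- **(T6)** Multiplication by $e_x$ or by $e_{xy}$ fixes both $\omega_{x,y}$ and $\omega'_{x,y}$.

In particular $e(1)=1$ and $e_xe_x=e_x$. The *partial crossed product* $A\#H$ is the span in $A\otimes H$ of the elements $a\#h=a\,e(h_1)\otimes h_2$. It carries the coaction $\mathrm{id}\otimes\Delta$ and the product induced by

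$$(a\otimes h)(b\otimes k)=a\,(h_1\cdot b)\,\omega(h_2,k_1)\otimes h_3k_2.\tag{1}$$

**Definition 2** ([ABDP, Definition 5.1]). Let $B$ be a unital right $H$-comodule algebra with coaction $\rho(b)=b_0\otimes b_1$, and let $A=B^{\mathrm{co}H}$. The extension $A\subset B$ is *partially cleft* if there are linear maps $u,v:H\to B$ such that, with $e=u*v$ and $f=v*u$:

- **(C1)** $u(1)=1$.
- **(C2)** $\rho(u(h))=u(h_1)\otimes h_2$ and $\rho(v(h))=v(h_2)\otimes Sh_1$.
- **(C3a)** The map $e$, which is $A$-valued by (C2), satisfies (Z).
- **(C3b)** $f_xa=af_x$ for all $a\in A$.
- **(C4)** $b_0f(b_1)=b$ for all $b\in B$.
- **(C5)** $u_xe_y=e_{xy}u_x$.
- **(C6)** $v_yf_x=f_{xy}v_y$.
- **(C7)** $u_{xy}f_y=e_xu_{xy}$.

These are axioms (i)–(vii) of [ABDP], in the same order.

**Theorem.** *Let $B$ be a right $H$-comodule algebra and $A=B^{\mathrm{co}H}$. Then $A\subset B$ is partially cleft if and only if $B$ is isomorphic, as a comodule algebra, to $A\#H$ for some symmetric twisted partial action of $H$ on $A$. The isomorphism can be chosen to be the identity on $A$.*

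Both directions of the proof pass through three relations:

$$u_xa=(x\cdot a)\,u_x,\tag{R1}$$

$$u_xu_y=\omega_{x,y}\,u_{xy},\tag{R2}$$

$$u_{xy}v_y=\omega'_{x,y}\,u_x.\tag{R3}$$

## 3. Crossed products are partially cleft

Fix a symmetric twisted partial action.

### 3.1. The algebra $A\#H$

For completeness, we first check that $A\#H$ is a comodule algebra with coinvariants $A$.

By (1) and (T2), the two bracketings of $(a\otimes h)(b\otimes k)(d\otimes l)$ have the form $g(h_1,k_1,l_1)\otimes h_2k_2l_2$, where $g$ is respectively

$$a(x\cdot b)\,\omega_{x,y}\,(xy\cdot d)\,\omega_{xy,z}\qquad\text{and}\qquad a(x\cdot b)\,(x\cdot(y\cdot d))\,(x\cdot\omega_{y,z})\,\omega_{x,yz}.$$

These agree by (T4) and (T3), so (1) is associative.

By (T1), multiplying $a\otimes h$ on either side by $1\otimes1$ gives $a\#h$. Thus $1\otimes1$ is a central idempotent, and $a\otimes h\mapsto a\#h$ is a multiplicative projection onto the unital algebra $A\#H$. This projection is colinear and $\mathrm{id}\otimes\Delta$ is multiplicative, so the direct summand $A\#H$ is a comodule algebra.

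If $(\mathrm{id}\otimes\Delta)(w)=w\otimes1$, then applying $\mathrm{id}\otimes\varepsilon\otimes\mathrm{id}$ gives $w\in A\otimes1$. Hence the coinvariants are $A\otimes1$, which we identify with $A$.

Put $u(h)=1\#h$. Then $u$ is colinear, $u(1)=1$, $a\#h=a\,u(h)$, and

$$e_xu_x=u_x.\tag{2}$$

Projecting (1) gives $a\,u_x\,b\,u_y=a(x\cdot b)\,\omega_{x,y}u_{xy}$. The case $a=1$, $y=1$ is (R1), by (T1) and (2). The case $a=b=1$ is (R2), by (T6).

### 3.2. The key identity

Put $s_{x,y}=\omega'_{x,y}u_x$, and define

$$v(k)=s(Sk_1,k_2)=\omega'(Sk_2,k_3)\,u(Sk_1).$$

**Lemma 1.** *Relation (R3) holds; that is, $u_{xy}v_y=s_{x,y}$.*

*Proof.* Multiply (T4) by $x\cdot\omega'_{y,z}$ on the left and by $\omega'_{xy,z}$ on the right. By (T2), (T5), (T6) and (Z), the left side becomes

$$\bigl(x\cdot(e_ye_{yz})\bigr)\,\omega_{x,yz}\,\omega'_{xy,z}=e_xe_{xy}e_{xyz}\,\omega_{x,yz}\,\omega'_{xy,z}=\omega_{x,yz}\,\omega'_{xy,z}.$$

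Using also (T3), the right side becomes

$$(x\cdot\omega'_{y,z})\,\omega_{x,y}\,(xy\cdot e_z)=\bigl(x\cdot(\omega'_{y,z}\,(y\cdot e_z))\bigr)\,\omega_{x,y}=(x\cdot\omega'_{y,z})\,\omega_{x,y}.$$

Hence

$$(x\cdot\omega'_{y,z})\,\omega_{x,y}=\omega_{x,yz}\,\omega'_{xy,z}.\tag{3}$$

Multiply (3) by $u_{xy}$ on the right. By (R2) and (R1), the result is

$$u_x\,s_{y,z}=\omega_{x,yz}\,s_{xy,z}.$$

Now evaluate at $hk_1\otimes Sk_2\otimes k_3$:

$$u(hk_1)\,v(k_2)=\omega\bigl(h_1k_1,\,S(k_4)k_5\bigr)\,s\bigl(h_2k_2S(k_3),\,k_6\bigr)=\omega(h_1k_1,1)\,s(h_2,k_2).$$

By (T1) and (T6), this says $u_{xy}v_y=e_{xy}s_{x,y}=s_{x,y}$. ∎

### 3.3. The axioms

We already have (C1) and the first half of (C2). The second half holds because

$$\rho(v(k))=\omega'(Sk_3,k_4)\,u(Sk_2)\otimes Sk_1=v(k_2)\otimes Sk_1.$$

Put $x=1$ in (R3) and use (T6), (T1) and (T5):

$$u_yv_y=\omega'_{1,y}=\omega'_{1,y}\,e_y=\omega'_{1,y}\,\omega_{1,y}=e_y.$$

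So $u*v$ is the map $e$ of Definition 1, and (C3a) holds.

By (2) we now have $u*f=e*u=u$. This gives (C4) for the elements $a\,u(h)$, which span $A\#H$.

Axioms (C5) and (C7) follow from (R1)–(R3), (T5), (Z) and (2):

$$u_xe_y=(x\cdot e_y)\,u_x=e_{xy}e_xu_x=e_{xy}u_x,$$

$$u_{xy}f_y=\omega'_{x,y}\,u_xu_y=\omega'_{x,y}\,\omega_{x,y}\,u_{xy}=e_xu_{xy}.$$

The two remaining axioms follow from the next lemma, which is not restricted to crossed products.

**Lemma 2.** *Let $A\subset B$ be algebras and let $u,v:H\to B$ be linear maps such that $e=u*v$ is $A$-valued. Put $f=v*u$. Suppose that (C1), (Z) and (C7) hold, and that (R1) and (R3) hold for some $A$-valued maps $\cdot$ and $\omega'$. Then (C3b) and (C6) hold.*

*Proof.* Let $p$ be a word in $y,z$, and let $g$ be a $B$-valued map in $y,z$. Then $u_{xp}\,g$ determines $g$. Indeed, for $c\in H\otimes H$, its value at $S(p(c_1))\otimes c_2$ is

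$$u\bigl(S(p(c_1))\,p(c_2)\bigr)\,g(c_3)=g(c).$$

We may therefore cancel the left factors $u_{xy}$ and $u_{xyz}$ in the identities

$$u_{xy}\,f_ya=e_x\,(x y\cdot a)\,u_{xy}=(xy\cdot a)\,e_xu_{xy}=(xy\cdot a)\,u_{xy}f_y=u_{xy}\,af_y,$$

$$u_{xyz}\,v_zf_y=\omega'_{xy,z}\,u_{xy}f_y=\omega'_{xy,z}\,e_xu_{xy}=e_xu_{xyz}\,v_z=u_{xyz}\,f_{yz}v_z.$$

This gives $f_ya=af_y$ and $v_zf_y=f_{yz}v_z$. ∎

Thus $A\subset A\#H$ is partially cleft. Definition 2 is invariant under isomorphisms of comodule algebras, so the "if" part of the theorem follows.

## 4. Partially cleft extensions are crossed products

Let $u,v$ be as in Definition 2. We will not use (C3b) or (C6).

### 4.1. The three relations

Regard $B$-valued maps and words as elements of $\operatorname{Hom}(C,B\otimes H)$, through $b\mapsto b\otimes1$ and $h\mapsto1\otimes h$. Then (C2) says that, for every word $p$,

$$\rho\circ u_p=u_p\,p,\qquad\rho\circ v_p=p^{-1}v_p.$$

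Say that $g:C\to B$ has *degree* $p$ if $\rho\circ g=g\,p$. In that case

$$gv_p\ \text{ is $A$-valued}\qquad\text{and}\qquad g=(gv_p)\,u_p.\tag{4}$$

The first claim holds because $\rho\circ(gv_p)=g\,p\,p^{-1}v_p=gv_p$. The second is (C4) applied to $b=g(c)$.

In $\operatorname{Hom}(C,B\otimes H)$, the variable $x$ commutes with every $B$-valued map in $y$ alone. Hence $u_xa$, $u_xu_y$ and $u_{xy}v_y$ have degrees $x$, $xy$ and $x$, respectively. For example, $\rho\circ(u_{xy}v_y)=u_{xy}\,xy\,y^{-1}v_y=u_{xy}v_y\,x$. By (4), the formulas

$$x\cdot a=u_x\,a\,v_x,\qquad\omega_{x,y}=u_xu_y\,v_{xy},\qquad\omega'_{x,y}=u_{xy}v_y\,v_x$$

define $A$-valued maps satisfying (R1)–(R3). Since $x\cdot1=e_x$, condition (Z) of Definition 1 is (C3a).

### 4.2. The axioms

Taking $b=1$ in (C4) gives $v(1)=1$, and (T1) follows.

For (T2), (T3) and (T4), expand the last factor on each side by its definition, and apply (R1) and (R2):

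$$(x\cdot a)(x\cdot b)=u_x\,ab\,v_x=x\cdot(ab),$$

$$(x\cdot(y\cdot a))\,\omega_{x,y}=u_xu_y\,a\,v_{xy}=\omega_{x,y}\,(xy\cdot a),$$

$$(x\cdot\omega_{y,z})\,\omega_{x,yz}=u_xu_yu_z\,v_{xyz}=\omega_{x,y}\,\omega_{xy,z}.$$

For (T5), use (R2) and (C5) in the first line below, and (R3) and (C7) in the second:

$$\omega_{x,y}\,\omega'_{x,y}=u_xu_y\,v_yv_x=u_xe_yv_x=e_{xy}e_x,$$

$$\omega'_{x,y}\,\omega_{x,y}=u_{xy}v_y\,u_yv_{xy}=u_{xy}f_yv_{xy}=e_xe_{xy}.$$

The two results agree by (Z), and $u_xe_yv_x=x\cdot e_y$ by definition.

For (T6), multiply (R2) by $v_{xy}$ and (R3) by $v_x$ on the right. This gives $\omega_{x,y}=\omega_{x,y}e_{xy}$ and $\omega'_{x,y}=\omega'_{x,y}e_x$. Next, (R1) with $a=1$ gives $u_x=e_xu_x$, so $\omega_{x,y}=e_x\omega_{x,y}$ and $\omega'_{x,y}=e_{xy}\omega'_{x,y}$. By (Z), the side on which we multiply does not matter.

So $(\cdot,\omega)$ is a symmetric twisted partial action.

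### 4.3. The isomorphism

For $b\in B$, the element $\pi(b)=b_0v(b_1)$ lies in $A$, because

$$\rho(\pi(b))=b_0v(b_3)\otimes b_1S(b_2)=\pi(b)\otimes1.$$

Define $\Phi:A\otimes H\to B$ and $\Psi:B\to A\otimes H$ by

$$\Phi(a\otimes h)=a\,u(h),\qquad\Psi(b)=\pi(b_0)\otimes b_1.$$

Then $\Phi\Psi=\mathrm{id}_B$ by (C4), and $\Psi\Phi(a\otimes h)=a\,e(h_1)\otimes h_2=a\#h$. Hence $\Phi$ restricts to a bijection $A\#H\to B$. It is colinear by (C2) and is the identity on $A$ by (C1). It is multiplicative because (R1) and (R2) give

$$a\,u_x\,b\,u_y=a\,(x\cdot b)\,\omega_{x,y}\,u_{xy}.$$

This completes the proof of the theorem. ∎

**Corollary.** *If a pair $(u,v)$ satisfies (C1), (C2), (C3a), (C4), (C5) and (C7), then the same pair satisfies (C3b) and (C6).*

*Proof.* Section 4.1 gives (R1) and (R3), so Lemma 2 applies. ∎
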